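\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathtools,amssymb,shuffle}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lm}{L^{\mathfrak{m}}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ICF}{\mathcal{I}_{\mathrm{CF}}}
\newcommand{\hICF}{\widehat{\mathcal{I}}_{\mathrm{CF}}}
\newcommand{\shreg}{\mathrm{reg}_{\shuffle}}
\newcommand{\zreg}{\mathrm{reg}_{z\to0}}
\newcommand{\topreg}{\overline{\mathrm{reg}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\const}{\mathrm{const}}
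\newcommand{\dep}{\mathrm{dep}}
\DeclareMathOperator*{\Reg}{Reg}

\begin{document}
\title[Confluence relations and motivic Euler sums]{A short proof that the confluence relations give all relations among motivic Euler sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose and Sato proved that the linear relations among motivic Euler sums are exactly their confluence relations, and that these relations reduce every Euler sum to Deligne's basis, compatibly with the depth and $2$-integrally. We give a short proof of both statements. The confluence relations are obtained from one pentagon identity, which lifts to motivic periods side by side because the underlying differential equation has rational monodromy. No motivic limits are constructed and no coaction is computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic idea of the proof}

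The confluence relations of level two were introduced by Hirose and Sato \cite{HS}. They come from the iterated integrals
\[
I(0;a_1,\dots,a_k;z)\qquad(a_i\in\{0,-1,z,-z^2\}),
\]
which satisfy a differential system with poles at $z=0,\pm1,\infty$. Solving the system from $z=0$ to $z=1$ gives linear relations among Euler sums. The main theorem of \cite{HS} is that these are precisely the relations among motivic Euler sums. The longest part of its proof shows that the relations are motivic. The obstacle is that the points $a_i$ collide, at different speeds, as $z\to0$.

We get around this obstacle by taking limits of complex matrices only. Every invertible complex matrix $P$ on a graded $\Q$-vector space has a tautological lift $P^{\hh}$ to a ring that contains the motivic Euler sums. If a fundamental solution on $\CC\setminus\{0,\pm1\}$ has rational monodromy, then the lifts of its regularized values at $0$ and $1$ differ by the generating series of motivic Euler sums (Lemma \ref{lem:key}). Now let the endpoint of the integral be $sz$. The square $0<z,s<1$ becomes a pentagon when its corner $(0,0)$ is blown up. We apply the lemma to the five sides. The lifts at the corners cancel, so we never need to know them, and the confluence relations remain.

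\subsection{The statements}

Let $\Lm$ be the map that sends a word $e_{a_1}\cdots e_{a_k}$ in $e_0,e_1,e_{-1}$ to the motivic iterated integral $I^{\mathfrak m}(\overrightarrow{1}_0;a_1,\dots,a_k;-\overrightarrow{1}_1)$ along the straight path. For nonzero integers $k_1,\dots,k_d$ with $k_d\ne1$, put $\epsilon_i=\mathrm{sgn}(k_i\cdots k_d)$ and
\[
\tilde\zeta^{\mathfrak m}(k_1,\dots,k_d)\coloneqq2^d\Lm(e_{\epsilon_1}e_0^{|k_1|-1}\cdots e_{\epsilon_d}e_0^{|k_d|-1}).
\]
This element has weight $\sum|k_i|$ and depth $d$. Its period is the modified Euler sum
\[
\tilde\zeta(k_1,\dots,k_d)=(-2)^d\sum_{0<m_1<\dots<m_d}\ \prod_{i=1}^d\frac{\mathrm{sgn}(k_i)^{m_i}}{m_i^{|k_i|}}.
\]
Let $\ICF$ be the space of confluence relations of \cite{HS}, recalled in Section \ref{sec:def}. Let $\hICF$ be the ideal of $(\Q\langle e_0,e_1,e_{-1}\rangle,\shuffle)$ generated by $e_0$, $e_1$ and $\ICF$. We reprove Theorems 7.3 and 7.4 of \cite{HS}.

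\begin{thm*}[see Theorem \ref{thm:main}]
The kernel of $\Lm$ is $\hICF$.
\end{thm*}

\begin{thm*}[see Theorems \ref{thm:reduction} and \ref{thm:expansion}]
Every $\tilde\zeta^{\mathfrak m}(k_1,\dots,k_d)$ is an explicit linear combination of the elements $\tilde\zeta^{\mathfrak m}(l_1,\dots,l_{r-1},-l_r)$ of the same weight with $r\le d$, all $l_i>0$, and $l_2,\dots,l_r$ odd. The coefficients are rational numbers with odd denominators.
\end{thm*}

The descriptions of the motivic Galois groups of $\Z[1/2]$ and $\Z$ in \cite[Theorems 1.1 and 1.2]{HS} are obtained from the first theorem by substituting $\hICF$ for $\ker\Lm$.

\subsection{Relation to earlier work}

Our proof differs from that of \cite{HS} in three places.
\begin{enumerate}
\item Sections 4--6 of \cite{HS} construct motivic regularized limits, prove their path composition and coaction formulas, and compute the coaction of a confluence relation. All this is replaced by Lemma \ref{lem:key} and Section \ref{sec:pentagon}. Those sections of \cite{HS} also cover more general families of points, which the main theorem does not need and we do not treat.
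\item The definition of $\ICF$ involves a map $\wp$. It is evaluated in \cite[Lemma 2.17]{HS} by means of the regularized double shuffle relations, duality, and results of Kaneko--Yamamoto and Li--Qin. We describe $\wp$ by a single recursion and evaluate it by comparing two paths.
\item The relations used in the reduction, and the idea that they are triangular modulo $2$, are those of \cite{HS}. The calculations modulo $4$ in \cite[Lemmas 2.20, 3.7 and 3.8]{HS} are replaced by an induction that removes the last letter of a word.
\end{enumerate}
Like \cite{HS}, we quote Deligne \cite{De10} for the dimension of the space of motivic Euler sums.

Going around a pentagon of asymptotic zones is Drinfeld's argument \cite{Dr}. Furusho \cite{Fu} showed that the pentagon equation is equivalent to the confluence relations of level one. The work closest to Part 2 is that of Hirose \cite{Hi23}, who deduced the relations $\ICF$ from the mixed pentagon equation. This gives another route to their motivicity, but it passes through Broadhurst duality and the double shuffle relations and reuses the evaluation of $\wp$ from \cite{HS}. Our pentagon lies on the parameter space of the integrals themselves, so no translation is needed. Lemma \ref{lem:key} is an elementary case of the principle of Hain and Zucker \cite{HZ} that parallel transport respects mixed Hodge structures. The use of Hodge realizations and specialization to prove motivic relations goes back to Goncharov \cite{Go02}. For identities extracted from the hexagon relation in the manner of Section \ref{sec:wp}, compare \cite{EF}.

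The level one analogue of the main theorem was recently proved in \cite{OAI,Wi,Hi26}. We do not use these results. An induction on the recursion \eqref{eq:rec} also occurs, at level one, in \cite{Hi26}.

\subsection{Structure of the article}

Part 1 is combinatorial. Section \ref{sec:def} defines $\ICF$, and Section \ref{sec:red} carries out the reduction modulo $\ICF$. Part 2 proves that $\Lm$ kills $\ICF$. Section \ref{sec:pre} states the facts we quote and proves the lifting lemma, Section \ref{sec:wp} evaluates $\wp$, and Section \ref{sec:pentagon} treats the pentagon. The main theorems follow in Section \ref{sec:end}.

\part{Reduction by confluence relations}

\section{The confluence relations}\label{sec:def}

\subsection{Words and substitutions}

Put $\A=\Z\langle e_0,e_1,e_{-1}\rangle$. The \emph{weight} of a word is its length, and its \emph{depth} is the number of its letters other than $e_0$. A word is \emph{admissible} if it neither begins with $e_0$ nor ends with $e_1$. Let $\A^0$ be the span of the admissible words. The elements $e_0^m\shuffle e_1^n\shuffle w$ with $w$ admissible form a $\Z$-basis of $\A$. Discarding those with $m+n>0$ gives the shuffle homomorphism $\shreg:\A\to\A^0$, which preserves the number of occurrences of each letter.

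Let $\B$ be the $\Z$-span of the words in $e_0,e_{-1},e_z,e_{-z^2}$ that neither begin with $e_0$ nor end with $e_z$. We use the following homomorphisms for concatenation:
\[
\begin{array}{c|cc}
 & e_0 & e_1\\\hline
\dist & 2e_0 & e_1+e_{-1}\\
\varrho & e_0-e_1 & -e_1\\
\tau & -e_0 & e_1-e_0
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
 & e_0 & e_{-1} & e_z & e_{-z^2}\\\hline
u\mapsto\underline u & e_0 & e_{-1} & e_1 & e_{-1}\\
h_1 & e_0 & 0 & e_1 & e_0\\
h_2 & e_0 & 0 & 0 & e_1
\end{array}
\]
They all respect the shuffle product as well. Note that $\underline u$ is $u$ at $z=1$. On $\Z\langle e_0,e_1\rangle$ we put $D=\dist\circ\shreg$.

\subsection{The value at $z=0$}

Put $\sigma_0=1$. For $k>0$, put $\sigma_k=2e_{-1}e_0^{k-1}$ if $k$ is even and $\sigma_k=0$ if $k$ is odd.

\begin{defn}
The linear map $\wp:\Z\oplus e_1\Z\langle e_0,e_1\rangle\to\A^0$ is determined by $\wp(1)=1$ and, for each word $v$ of length $n\ge0$,
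\begin{equation}\label{eq:wp}
\wp(e_1v)+\sum_{v=v_1e_bv_2}D\tau(v_1e_0)\shuffle\wp(e_1v_2)+D\tau(ve_0)=\sigma_{n+1}.
\end{equation}
The sum runs over the $n$ letters $e_b$ of $v$.
\end{defn}

\begin{lem}
This is the map $\wp$ of \cite[Definition 2.16]{HS}.
\end{lem}

\begin{proof}
We first recall that definition. Let $\mathbf k=(k_1,\dots,k_d)$ be a tuple of positive integers. Put $f=e_0-e_1$ and
\[
v_{\mathbf k}=f^{k_1-1}e_0f^{k_2-1}\cdots e_0f^{k_d-1},\qquad w_j=e_1e_0^{k_j-1}\cdots e_1e_0^{k_1-1}.
\]
Let $\varsigma$ be the anti-automorphism with $e_0\mapsto-e_1$ and $e_1\mapsto-e_0$. Define $\theta$ by $\theta(\emptyset)=1$ and $\sum_{j=0}^dw_j\shuffle\theta(k_{j+1},\dots,k_d)=0$ for $d>0$. In \cite{HS}, the image of $e_1v_{\mathbf k}$ is
\[
\theta_1(\mathbf k)=\sum_{\mathbf k=(\mathbf l,\{1\}^m),\ m\ge0}D\varsigma\theta(\mathbf l)\shuffle\sigma_m.
\]
Since $D\varsigma$ is a shuffle homomorphism, the recursion for $\theta$ gives
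\[
\sum_{j=0}^dD\varsigma(w_j)\shuffle\theta_1(k_{j+1},\dots,k_d)=
\begin{cases}\sigma_d&\mathbf k=\{1\}^d,\\0&\text{otherwise.}\end{cases}
\]
Here $\varsigma(w_j)=\tau(v_{(k_1,\dots,k_j)}e_0)$ for $j>0$, because $\tau(f)=-e_1$. So this is \eqref{eq:wp}, extended linearly to $v=v_{\mathbf k}$: a factor $f$ contributes $1-1=0$ when it is the removed letter, and also on the right-hand side. The $v_{\mathbf k}$ form a basis of $\Z\langle e_0,e_1\rangle$, so the two maps agree.
\end{proof}

Let $\B'\subset\B$ be spanned by the words without $e_{-1}$. Let $\B_1\subset\B'$ be spanned by $1$ and the words beginning with $e_z$, and $\B_2\subset\B'$ by the words without $e_z$. A word of $\B'$ is uniquely $u_2u_1$ with $u_i\in\B_i$, and in every other term of $u_1\shuffle u_2$ the first $e_z$ comes earlier. Hence $\shuffle:\B_1\otimes\B_2\to\B'$ is an isomorphism.

\begin{defn}
The linear map $\zreg:\B\to\A^0$ kills the words containing $e_{-1}$ and satisfies
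\[
\zreg(u_1\shuffle u_2)=\dist(h_1u_1)\shuffle\wp(h_2u_2)\qquad(u_i\in\B_i).
\]
\end{defn}

\begin{lem}\label{lem:reg}
\textup{(i)} The map $\zreg$ preserves the weight, does not raise the depth, and sends nonempty words into $2\A^0$.

\textup{(ii)} Let $q\in\B_2$ be a word of depth $d>0$ that does not begin with $e_{-z^2}e_0$. Then the depth $d$ part of $\zreg(q)$ is divisible by $4$.
\end{lem}

\begin{proof}
A nonempty admissible word in $e_0,e_1$ ends with $e_0$. So $D\tau$, and $\dist\circ h_1$ on $\B_1$, have the three properties in (i). By induction on \eqref{eq:wp}, so does $\wp$. This proves (i).

For (ii), write $h_2q=e_1v$. In \eqref{eq:wp}, the sum is divisible by $4$ and $D\tau(ve_0)$ has depth less than $d$. The term $\sigma_{n+1}$ has depth less than $d$ unless $d=1$. In that case $n=0$ by hypothesis, and $\sigma_1=0$.
\end{proof}

\subsection{The relations}

Write a word in terms of its maximal runs, $u=e_{a_1}^{l_1}\cdots e_{a_r}^{l_r}$, and let $u^{(i)}$ be $u$ with $l_i$ lowered by one. For $u\in\B$ and $c\in\{0,\pm1\}$ put
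\begin{equation}\label{eq:partial}
\partial_cu=\sum_{i=1}^r\mathrm{ord}_{z=c}\Bigl(\frac{a_i-a_{i+1}}{a_i-a_{i-1}}\Bigr)u^{(i)}\qquad(a_0=0,\ a_{r+1}=z).
\end{equation}
If $u^{(i)}\notin\B$ then $a_{i-1}=a_{i+1}$, so $\partial_c$ preserves $\B$.

\begin{defn}
For $u\in\B$ put
\[
\varphi_\otimes(u)=\sum_{l\ge0}\ \sum_{c_1,\dots,c_l\in\{0,\pm1\}}\zreg(\partial_{c_1}\cdots\partial_{c_l}u)\otimes e_{c_1}\cdots e_{c_l},
\]
and let $\varphi(u)\in\A^0$ be its image under $v\otimes w\mapsto v\shuffle\shreg(w)$. The space $\ICF$ is the $\Q$-span of the elements $\underline u-\varphi(u)$.
\end{defn}

With $e_c$ multiplying the second tensor factor, we have
\begin{equation}\label{eq:rec}
\varphi_\otimes(u)=\zreg(u)\otimes1+\sum_c\varphi_\otimes(\partial_cu)e_c.
\end{equation}
For a run of $e_0$ the ratio in \eqref{eq:partial} is a power of $z$ up to sign, so $\partial_{\pm1}$ never deletes $e_0$. Hence $\varphi_\otimes$ and $\varphi$ preserve the total weight and do not raise the total depth.

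\section{Reduction to Deligne words}\label{sec:red}

A \emph{Deligne word} is a word $e_{-1}e_0^{k_1-1}\cdots e_{-1}e_0^{k_d-1}$ with $d\ge0$ and $k_2,\dots,k_d$ odd. Order the admissible words of a given weight first by depth. Within one depth, put the words without $e_1$ first. Break the remaining ties lexicographically, with $e_{-1}<e_0<e_1$. For each admissible non-Deligne word $w$, we shall find a relation whose largest term modulo $2$ is $\tilde w\coloneqq2^{\dep(w)}w$.

\subsection{Step 1: words containing $e_1$}

\begin{lem}\label{lem:step1}
Let $w$ be an admissible word containing $e_1$, and let $u_w$ be $w$ with $e_1$ replaced by $e_z$. Then $\underline{u_w}=w$, and $\varphi(u_w)$ is congruent modulo $2$ to a sum of words without $e_1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:reg}(i), only the terms of $\varphi_\otimes(u_w)$ with constant first factor survive modulo $2$. Their second factors contain no $e_1$, because $0,-1,z$ are distinct at $z=1$.
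\end{proof}

\subsection{Step 2: words in $e_0$ and $e_{-1}$}

For a word $u\in\B$ of depth $d$, let $\bar\varphi(u)$ and $\topreg(u)$ be the depth $d$ parts of $\varphi_\otimes(u)$ and $\zreg(u)$. Write $u'$ for $u$ without its last letter. Call $u$ \emph{split} if $u=pq$, where $p\in\B$ is a word in $e_0,e_{-1}$ and $q\in\B_2$.

Let $u=pq$ be a nonempty split word, and let $e_c$ be the last letter of $\underline u$. Then
\begin{equation}\label{eq:split}
\bar\varphi(u)=\topreg(u)\otimes1\pm\bar\varphi(u')e_c+
\begin{cases}
0&p=1\text{ or }q=1,\\
2\bar\varphi(p'q)e_0&p=p'e_0,\ q\ne1,\\
\bigl(\bar\varphi(p'q)-\bar\varphi(pq_1)\bigr)(e_1+e_{-1})&p=p'e_{-1},\ q=e_{-z^2}q_1,
\end{cases}
\end{equation}
where the sign is negative exactly when $q$ ends with $e_0$. To see this, take the depth $d$ part of \eqref{eq:rec}. In $\partial_0u$ only the deletions of $e_0$ matter. A run of $e_0$ has coefficient $\mathrm{ord}_{z=0}(a_{i+1}/a_{i-1})$. This is $0$ between equal letters and $2$ between $e_{-1}$ and $e_{-z^2}$. For a final run it is $1$ after $e_{-1}$ and $-1$ after $e_{-z^2}$. In $\partial_{\pm1}u$ only two kinds of difference matter. A final nonzero letter gives $1+z$ or $z+z^2$, and an adjacent pair $e_{-1}e_{-z^2}$ gives $1-z^2$.

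\begin{lem}\label{lem:split}
Let $u=pq$ be split, and let $n$ be the number of letters $e_0$ in $q$.

\textup{(i)} We have $\bar\varphi(u)\equiv1\otimes\underline u\pmod2$.

\textup{(ii)} Suppose that $p$ ends with $e_0$, or that $p=1$ and $q$ does not begin with $e_{-z^2}e_0$. Then
\[
\bar\varphi(u)\equiv1\otimes\bigl((-1)^n\underline u+2E\bigr)\pmod4.
\]
Here $E=0$ if $p=1$, and otherwise $E$ is a sum of words in $e_0,e_{-1}$ beginning with $p'e_{-1}$.
\end{lem}

\begin{proof}
All the words in \eqref{eq:split} are split, $\topreg(u)$ is even, and in the third case $\underline{p'q}=\underline{pq_1}$. So (i) follows by induction on the length.

For (ii) we use induction on the length of $q$. If $q=1$, then \eqref{eq:split} gives $\bar\varphi(p)=1\otimes p$, since $\zreg$ kills every nonempty prefix of $p$. Let $q\neq1$. The term $\topreg(u)$ is zero if $p\ne1$, and is divisible by $4$ if $p=1$, by Lemma \ref{lem:reg}(ii). The induction hypothesis applies to $u'=pq'$. The last term of \eqref{eq:split} is zero if $p=1$. Otherwise it is congruent to $2\otimes p'\underline qe_0$ modulo $4$ by (i), and $\underline q$ begins with $e_{-1}$.
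\end{proof}

Now let $w=e_{-1}e_0^{k_1-1}\cdots e_{-1}e_0^{k_d-1}$ be a non-Deligne word, and let $j\ge2$ be the last index with $k_j$ even. Cut $w$ just before the maximal run that contains its $j$th letter $e_{-1}$. Let $p$ be the left part, and let $q$ be the right part with $e_{-1}$ replaced by $e_{-z^2}$. Then $u_w\coloneqq pq$ satisfies $\underline{u_w}=w$ and the hypothesis of Lemma \ref{lem:split}(ii), and $n=\sum_{i\ge j}(k_i-1)$ is odd. Therefore
\begin{equation}\label{eq:step2}
\bigl(\text{depth $d$ part of }w-\varphi(u_w)\bigr)\equiv2w+2\cdot(\text{a sum of words smaller than }w)\pmod4.
\end{equation}

\subsection{The explicit expansion}

Fix $k,d\ge0$. Let $W$ be the set of admissible words of weight $k$ and depth at most $d$, and $W^{\mathrm D}$ the set of Deligne words in $W$. For $w\in W\setminus W^{\mathrm D}$, put $m=\dep(w)$ if $w$ contains $e_1$ and $m=\dep(w)-1$ otherwise. Write
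\[
2^m\bigl(w-\varphi(u_w)\bigr)=\sum_{v\in W}c_{w,v}\,\tilde v\ \in\ICF.
\]
Let $C$ and $C'$ be the parts of the matrix $(c_{w,v})$ with $v\notin W^{\mathrm D}$ and $v\in W^{\mathrm D}$, respectively.

\begin{thm}\label{thm:reduction}
The matrix $C$ is invertible, the entries of $(\alpha_{w,v})\coloneqq-C^{-1}C'$ have odd denominators, and
\[
\tilde w\equiv\sum_{v\in W^{\mathrm D}}\alpha_{w,v}\,\tilde v\pmod{\ICF}\qquad(w\in W\setminus W^{\mathrm D}).
\]
\end{thm}

\begin{proof}
The number $c_{w,v}$ is an integer if $\dep(v)<\dep(w)$, and it is zero if $\dep(v)>\dep(w)$. For equal depths, Lemma \ref{lem:step1} and \eqref{eq:step2} show that it is an integer, odd for $v=w$ and even for $v>w$. So $C$ is unitriangular modulo $2$, and $\det C$ is odd.
\end{proof}

\begin{example}
For $w=e_{-1}^2e_0$ we have $u_w=e_{-z^2}^2e_0$, and \eqref{eq:wp} gives $\wp(e_1^2e_0)=-4(e_1+e_{-1})e_0^2$. Hence
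\[
\varphi(u_w)=\wp(e_1^2e_0)-\shreg\bigl((e_{-1}-e_0)^2e_0\bigr)=-w-5e_{-1}e_0^2-4e_1e_0^2.
\]
The corresponding relation is $\tilde\zeta(1,-2)+5\tilde\zeta(-3)+4\tilde\zeta(3)=0$.
\end{example}

\part{Motivicity by rational monodromy}

\section{Preliminaries}\label{sec:pre}

\subsection{Motivic iterated integrals}

Let $\mathcal H$ be the ring of motivic periods of mixed Tate motives over $\Q$, and $\mu\in\mathcal H$ the motivic $2\pi i$. A \emph{$\Q$-structure} of a complex vector space is the $\Q$-span of a basis. We use the following standard facts.

\begin{enumerate}
\item[(A)] (Chen \cite{Ch}.) Let $S\subset\CC$ be finite, and let $V$ be the $\Q$-span of the words of length at most $k$ in the forms $e_a=dt/(t-a)$, $a\in S$. As $\gamma$ runs over the paths in $\CC\setminus S$ between two given base points, possibly tangential, the iterated integrals $I_\gamma:V\to\CC$ span a $\Q$-structure of $\mathrm{Hom}(V,\CC)$.

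\item[(B)] (\cite[\S\S4--5]{DG}.) If $S$ and the base points are rational, then $V$, graded by length and equipped with this $\Q$-structure, is the realization of a mixed Tate motive. Its matrix coefficients are the motivic iterated integrals $I^{\mathfrak m}_\gamma$. They obey the usual rules for shuffle products, path composition and change of variables. Along a half turn about a puncture, their generating series is $\exp(\pm\mu R/2)$, where $R$ is the residue there.

\item[(C)] (\cite[Proposition 2.14]{DG}.) The Hodge realization of mixed Tate motives over $\Q$ is fully faithful, and its essential image is stable under subobjects.

\item[(D)] (Euler's formula; see \cite[Lemma 3.2]{Br}.) The element $\zeta^{\mathfrak m}(2n)=-\Lm(e_1e_0^{2n-1})$ is a rational multiple of $\zeta^{\mathfrak m}(2)^n=(-\mu^2/24)^n$.
\end{enumerate}

By (B), $\Lm$ is a shuffle homomorphism that kills $e_0$ and $e_1$, so $\Lm\circ\shreg=\Lm$. The substitution $t\mapsto t^2$ then gives $\Lm\circ D=\Lm$ on $\Z\langle e_0,e_1\rangle$. In particular $\Lm(\sigma_{2n})=2(1-2^{1-2n})\zeta^{\mathfrak m}(2n)$. By (D) and the Taylor expansion of $\pi X/\sin\pi X$,
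\begin{equation}\label{eq:euler}
\sum_{k\ge0}\Lm(\sigma_k)X^k=g(X)^{-1},\qquad g(X)\coloneqq\frac{e^{\mu X/2}-e^{-\mu X/2}}{\mu X}.
\end{equation}

\subsection{Lifting period matrices}

Let $\mathcal T$ be the category of pairs $(V,\Lambda)$, where $V$ is a finite-dimensional graded $\Q$-vector space and $\Lambda$ is a $\Q$-structure of $\mathrm{Hom}(V,\CC)$. A morphism $(V,\Lambda)\to(V',\Lambda')$ is a graded linear map $f:V\to V'$ with $\Lambda'\circ f\subset\Lambda$. This is a Tannakian category with the two fiber functors $V$ and $\Lambda^\vee$. Let $\mathcal P$ be the affine ring of the torsor of tensor isomorphisms between them. The universal isomorphism attaches to each $\lambda\in\Lambda$ a linear map $\lambda^{\hh}:V\to\mathcal P$, and
\begin{equation}\label{eq:lift}
(\lambda'\circ f)^{\hh}=\lambda'^{\hh}\circ f\quad\text{for morphisms }f,\qquad(\lambda\otimes\lambda')^{\hh}=\lambda^{\hh}\otimes\lambda'^{\hh}.
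\end{equation}
Call a linear map $P:V\to\CC^n$ a \emph{period matrix} if it induces an isomorphism $V\otimes\CC\simeq\CC^n$. Its rows span a $\Q$-structure, so they define an object $(V,P)$ of $\mathcal T$. Their lifts form a matrix $P^{\hh}:V\to\mathcal P^n$. This is the matrix of the universal isomorphism, so it is invertible over $\mathcal P$.

The de Rham realization of a mixed Tate motive $M$ over $\Q$ has a canonical grading, which splits both the Hodge and the weight filtration. Thus graded maps and graded subspaces compatible with the Betti structure are morphisms and subobjects of Hodge realizations. By (C), the functor $M\mapsto(M_{\mathrm{dR}},M_{\mathrm B}^\vee)\in\mathcal T$ is fully faithful with image stable under subobjects. The induced map of Tannaka groups, hence of torsors, is then faithfully flat \cite[Proposition 2.21]{DM}. So we may regard $\mathcal H$ as a subring of $\mathcal P$, and $I^{\mathfrak m}_\gamma=I_\gamma^{\hh}$.

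\subsection{The key lemma}

Suppose a function is a polynomial in $\log\varepsilon$ with coefficients holomorphic at $\varepsilon=0$. Its \emph{regularized limit} $\Reg_{\varepsilon\to0}$ is obtained by setting $\log\varepsilon$ and $\varepsilon$ to $0$. This operation is a ring homomorphism. For $\Reg_{x\to1}$ we use $\varepsilon=1-x$. A matrix-valued function has \emph{rational monodromy} if continuation along any loop multiplies it on the left by a rational matrix.

\begin{lem}\label{lem:key}
Let $N_0,N_1,N_{-1}$ be endomorphisms of degree $-1$ of a finite-dimensional graded $\Q$-vector space $V$. Let $G(x)$, $0<x<1$, be period matrices satisfying
\begin{equation}\label{eq:ode}
dG=G\sum_{c\in\{0,\pm1\}}N_c\frac{dx}{x-c},
\end{equation}
with rational monodromy on $\CC\setminus\{0,\pm1\}$. Then $G_0=\Reg_{x\to0}G$ and $G_1=\Reg_{x\to1}G$ are period matrices, and
\[
G_1^{\hh}=G_0^{\hh}\,\Phi,\qquad\Phi\coloneqq\sum_{l\ge0}\sum_{c_1,\dots,c_l}\Lm(e_{c_1}\cdots e_{c_l})N_{c_1}\cdots N_{c_l}.
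\]
\end{lem}

\begin{proof}
The $N_c$ have trace zero, so $\det G$ is constant and $G_0,G_1$ are invertible. Let $\Pi\in\mathcal T$ be the object in (A) for $S=\{0,\pm1\}$, the base points $\overrightarrow1_0$ and $-\overrightarrow1_1$, and large $k$. Consider the graded map
\[
f:V\to V\otimes\Pi,\qquad f(u)=\sum_{l}\sum_{c_1,\dots,c_l}N_{c_1}\cdots N_{c_l}u\otimes e_{c_1}\cdots e_{c_l}.
\]
Solving \eqref{eq:ode} by iteration shows that $(G_0\otimes I_\gamma)\circ f$ is the regularized value at $1$ of the continuation of $G$ along $\gamma$. Up to homotopy, $\gamma$ is the straight path with a loop inserted at $x=1/2$. Hence
\[
(G_0\otimes I_\gamma)\circ f=M_\gamma G_1
\]
with a rational matrix $M_\gamma$. This says that $f$ is a morphism $(V,G_1)\to(V,G_0)\otimes\Pi$ in $\mathcal T$. Now apply \eqref{eq:lift} to the straight path, for which $M_\gamma=1$ and $I_\gamma^{\hh}=\Lm$.
\end{proof}

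\section{The motivic value of $\wp$}\label{sec:wp}

\begin{lem}\label{lem:wp}
We have $\Lm\circ\wp=\Lm\circ\varrho$ on $\Z\oplus e_1\Z\langle e_0,e_1\rangle$.
\end{lem}

\begin{proof}
We work in $\mathcal H\langle\langle X_0,X_1\rangle\rangle$. Put $X=X_0+X_1$ and $g=g(X)$, and let $X_w$ be the monomial corresponding to a word $w$. Define
\[
J=\sum_w\Lm(\varrho w)X_w=1+X_0J_0+X_1J_1,\qquad K=\sum_w\Lm(\tau w)X_w=1+K_0X_0+K_1X_1.
\]
The maps $\varrho$ and $\tau$ are the pullbacks by $t\mapsto t/(t-1)$ and $t\mapsto1/t$. So $J$ and $K$ are the generating series of the real paths from $0$ to $-\infty$ and from $+\infty$ to $1$. Join these paths by a half turn at infinity, in the upper or the lower half plane. The two resulting paths have the series $Je^{\pm\mu X/2}K$. Each is homotopic to the straight path from $0$ to $1$ up to half turns at its ends, and these do not affect the integral of a word $e_1ve_0$. Subtracting the two series, we find that $JXgK$ has no monomial that begins with $X_1$ and ends with $X_0$.

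The part of $JX$ beginning with $X_1$ is $X_1(1+J_1X)$. Write $(1+J_1X)g=1+UX$. Then $(1+UX)K$ has no monomial ending with $X_0$, which means that $U+(1+UX)K_0=0$. Multiplying on the right by $X$ gives
\[
(1+J_1X)\,g\,(1+K_0X)=1,\qquad\text{that is,}\qquad(1+K_0X)(1+J_1X)=g^{-1}.
\]
By \eqref{eq:euler},
\[
J_1+K_0XJ_1+K_0=\sum_{n\ge0}\Lm(\sigma_{n+1})X^n.
\]
Since $\Lm\circ D=\Lm$, the coefficient of $X_v$ here is the image of \eqref{eq:wp} under $\Lm$, with $\varrho$ in place of $\wp$. The lemma follows by induction on the length of $v$.
\end{proof}

\section{The pentagon}\label{sec:pentagon}

\subsection{A fundamental solution in two variables}

Fix $k$, and let $V$ be the $\Q$-span of all words of length at most $k$ in $e_0,e_{-1},e_z,e_{-z^2}$. Let $Y\subset\CC^2$ be the set where none of the seven functions
\begin{equation}\label{eq:seven}
z,\quad1-z,\quad1+z,\quad s,\quad1-s,\quad s+z,\quad1+sz
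\end{equation}
vanishes. It contains the open square $0<z,s<1$. We let $e_a$ stand for the form $dt/(t-a/z)$. On $Y$, the poles $0,-1/z,1,-z$ of these forms and the point $s$ are pairwise distinct.

Choose a point of the square, and choose paths $\gamma_1,\dots,\gamma_n$ from $\overrightarrow1_0$ to $s$ whose iterated integrals form a basis of the $\Q$-structure in (A). Deforming the paths with $(z,s)$ gives maps $F(z,s):V\to\CC^n$ on the square. Goncharov's differential formula (\cite[Theorem 2.1]{Go01}, \cite[Lemma 3.3.30]{Pa}) states that $dF=F\Omega$, where for $u=e_{a_1}^{l_1}\cdots e_{a_r}^{l_r}$
\begin{equation}\label{eq:Omega}
\Omega(u)=\sum_{i=1}^r\bigl(d\log(b_i-b_{i+1})-d\log(b_i-b_{i-1})\bigr)u^{(i)}.
\end{equation}
Here $b_0=0$, $b_i=a_i/z$, $b_{r+1}=s$, and $d\log0=0$. Thus $\Omega=\sum_fR_f\,d\log f$, where $f$ runs over \eqref{eq:seven} and each $R_f\in\mathrm{End}_{\Q}(V)$ has degree $-1$. In particular $F$ is everywhere a period matrix.

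A loop in $Y$ deforms each $\gamma_j$ into another path with the same endpoints. By (A), the iterated integral along the new path is a rational combination of the $I_{\gamma_i}$. So \emph{$F$ has rational monodromy on $Y$}.

\subsection{The five sides}

We describe each side by a substitution for $(z,s)$, with $0<x<1$ and $\varepsilon\to+0$. We describe each corner by a pair of local coordinates $(\xi,\eta)$.
\[
\begin{array}{c|c|c|c}
\text{side}&(z,s)&\text{corner at }x=0&\text{corner at }x=1\\\hline
1&(x,\ \varepsilon)&(z,\ s/z)&(1-z,\ s)\\
2&(1-\varepsilon,\ x)&(1-z,\ s)&(1-z,\ 1-s)\\\hline
3&(\varepsilon,\ \varepsilon x/(1-x))&(z,\ s/z)&(z/s,\ s)\\
4&(\varepsilon,\ x)&(z/s,\ s)&(z,\ 1-s)\\
5&(x,\ 1-\varepsilon)&(z,\ 1-s)&(1-z,\ 1-s)
\end{array}
\]
The following properties are checked by substitution.
\begin{enumerate}
\item[(a)] On each side, each function in \eqref{eq:seven} is a power of $\varepsilon$ times a rational function that is holomorphic and nonzero at $(x,0)$ for all $x\in\CC\setminus\{0,\pm1\}$.
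\item[(b)] At each corner, each function in \eqref{eq:seven} is a monomial in $\xi,\eta$ times a function that is holomorphic and nonzero at the origin.
\item[(c)] At each end of each side, $\xi$ and $\eta$ have the form $\varepsilon^ix^j(1-x)^l$. They tend to $0$ when first $\varepsilon\to0$ and then $x$ tends to that end.
\end{enumerate}
On side $j$, restrict $\Omega$ to constant $\varepsilon$ and let $\varepsilon\to0$. By (a), the limit has the form $\sum_cN_c\,dx/(x-c)$, where the $N_c$ are integer combinations of the $R_f$. Let $\Phi_j\in\mathcal H\otimes\mathrm{End}(V)$ be the corresponding series in Lemma \ref{lem:key}.

\begin{prop}\label{prop:pentagon}
We have $\Phi_1\Phi_2=\Phi_3\Phi_4\Phi_5$.
\end{prop}

\begin{proof}
Recall the local form of the solutions of an integrable system with logarithmic poles and nilpotent residues along coordinate axes. They are polynomials in the logarithms of those coordinates, with holomorphic coefficients \cite[II.5]{De70}.

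Fix a side. By (a), near $(x,0)$ with $x\ne0,\pm1$, every branch of $F$ is a polynomial in $\log\varepsilon$ with coefficients holomorphic in $(x,\varepsilon)$. So $\Reg_{\varepsilon\to0}$ commutes with differentiation and continuation in $x$. Thus $G=\Reg_{\varepsilon\to0}F$ satisfies \eqref{eq:ode}, and $\det G=\det F\neq0$. For small fixed $\varepsilon>0$, a loop of $x$ in $\CC\setminus\{0,\pm1\}$ is a loop in $Y$. Hence $G$ has rational monodromy, and Lemma \ref{lem:key} gives $G_1^{\hh}=G_0^{\hh}\Phi_j$.

By (b), near a corner $F=\sum_{i,l}F_{il}(\xi,\eta)\log^i\xi\log^l\eta$ with holomorphic $F_{il}$. By (c), the regularized value of $G$ at this corner is $F_{00}(0,0)$, for both sides that meet there. Let $P$ and $Q$ be these values at the corners $(z,s/z)$ and $(1-z,1-s)$. The two routes in the table give
\[
P^{\hh}\Phi_1\Phi_2=Q^{\hh}=P^{\hh}\Phi_3\Phi_4\Phi_5.
\]
Since $P^{\hh}$ is invertible and $\mathcal H\subset\mathcal P$, the proposition follows.
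\end{proof}

\subsection{From the pentagon to the confluence relations}

\begin{thm}\label{thm:motivic}
We have $\ICF\subset\ker\Lm$.
\end{thm}

\begin{proof}
Let $\const:V\to\Q$ take the coefficient of the empty word. We read off the $\Phi_j$ from \eqref{eq:Omega}.

\emph{Side 1.} The form $\const(\Omega u)$ vanishes unless $u$ is a letter $e_a$. It is then $d\log s$ for $a=0$, and $d\log(1-sz/a)$ otherwise. For constant $s=\varepsilon$ these forms tend to $0$. So $\const\circ\Phi_1=\const$.

\emph{Sides 2, 3, 4.} Here $z$ is constant, so $\Omega(ue_a)=d\log(s-a/z)\,u$. Identify $e_c$ with $dx/(x-c)$. The limit of $d\log(s-a/z)$ is then $h(e_a)$, where $h$ is $u\mapsto\underline u$ on side 2, $\varrho h_2$ on side 3, and $h_1$ on side 4. Therefore
\[
\Phi_j(u)=\sum_{u=vw}\Lm(hw)\,v.
\]

\emph{Side 5.} A word of $\B$ has $b_1\ne0$ and $b_r\ne1$. So the $i$th coefficient in \eqref{eq:Omega} tends to the logarithmic differential of the ratio in \eqref{eq:partial}. Thus $N_c=\partial_c$ on $\B$.

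Apply both sides of Proposition \ref{prop:pentagon} to $u\in\B$ and take $\const$. We obtain
\[
\Lm(\underline u)=\sum_l\sum_{c_1,\dots,c_l}\chi(\partial_{c_1}\cdots\partial_{c_l}u)\,\Lm(e_{c_1}\cdots e_{c_l}),\qquad\chi(u)\coloneqq\sum_{u=vw}\Lm(\varrho h_2v)\,\Lm(h_1w).
\]
It remains to show that $\chi=\Lm\circ\zreg$ on $\B$, for then the right-hand side is $\Lm(\varphi(u))$. Both maps kill the words containing $e_{-1}$. For $u_1\in\B_1$ only the term $v=1$ contributes to $\chi(u_1)$, because $h_2(e_z)=0$. For $u_2\in\B_2$ only the term $w=1$ contributes, because $h_1w$ is a power of $e_0$. Finally, $\chi$ is a convolution of two shuffle homomorphisms, so it is one itself. By Lemma \ref{lem:wp},
\[
\chi(u_1\shuffle u_2)=\Lm(h_1u_1)\,\Lm(\varrho h_2u_2)=\Lm\bigl(\dist(h_1u_1)\shuffle\wp(h_2u_2)\bigr).\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:end}

\begin{thm}\label{thm:expansion}
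In the notation of Theorem \ref{thm:reduction},
\[
\Lm(\tilde w)=\sum_{v\in W^{\mathrm D}}\alpha_{w,v}\,\Lm(\tilde v)\qquad(w\in W\setminus W^{\mathrm D}).
\]
\end{thm}

\begin{proof}
Combine Theorems \ref{thm:reduction} and \ref{thm:motivic}.
\end{proof}

\begin{thm}\label{thm:main}
We have $\ker\Lm\cap(\Q\otimes\A^0)=\ICF$ and $\ker\Lm=\hICF$.
\end{thm}

\begin{proof}
By Deligne \cite{De10}, the span of the motivic Euler sums, graded by weight, has Hilbert series $1/(1-t-t^2)$. The Deligne words are counted by
\[
1+\frac{t}{1-t}\Bigl(1-\frac{t}{1-t^2}\Bigr)^{-1}=\frac1{1-t-t^2}.
\]
Their images span this space by Theorem \ref{thm:expansion}, so they are linearly independent.

Let $w\in\Q\otimes\A^0$ satisfy $\Lm(w)=0$. By Theorem \ref{thm:reduction}, $w$ is congruent modulo $\ICF$ to a combination of Deligne words. By Theorem \ref{thm:motivic} and the independence just shown, this combination is zero. This gives the first equality. The second follows because $\ker\Lm$ is a shuffle ideal containing $e_0$ and $e_1$, and $w-\shreg(w)$ always lies in the ideal generated by $e_0$ and $e_1$.
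\end{proof}

\begin{rem}
As in \cite{HS}, the expansion of real Euler sums needs no motives. If $\Lm$ is replaced by its period and the lifts are dropped, Lemma \ref{lem:key} is just the solution of \eqref{eq:ode} by iterated integrals, and Sections \ref{sec:wp} and \ref{sec:pentagon} apply unchanged.
\end{rem}

\end{document}
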